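# A short existence proof for the multi-species Cahn–Hilliard–Darcy tumor model with singular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frigeri, Lam, Rocca and Schimperna proved that a multi-species Cahn–Hilliard–Darcy tumor model with mass sources and a singular potential has global weak solutions. We give a short, self-contained proof with a single approximation, a discretization in time. Each step minimizes an unconstrained convex functional of the chemical potential and the pressure. One lower bound for this functional gives both the solvability of the step and the uniform estimate for the mean of the chemical potential. The proof uses no regularization of the potential, no truncation, no fixed point theorem and no Gronwall argument.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain, $T>0$ and $Q=\Omega\times(0,T)$. In the model of [1], $\varphi=(\varphi_1,\varphi_2)$ are the fractions of proliferating and dead cells and $\mu=(\mu_1,\mu_2)$ are their chemical potentials. The other unknowns are the velocity $u$, the pressure $q$ and the nutrient $n$. The equations are

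$$
\begin{gathered}
\partial_t\varphi_i=\operatorname{div}(M_i\nabla\mu_i-\varphi_iu)+S_i,\qquad S=\Sigma(n,\varphi)+A\varphi,\\
\mu=-\Delta\varphi+\eta+\nabla F_1(\varphi),\qquad \eta\in\partial F_0(\varphi),\\
u=-\nabla q-\sum_i\varphi_i\nabla\mu_i,\qquad \operatorname{div}u=S_1+S_2,\qquad \Delta n=\varphi_1n.
\end{gathered}
$$

On $\partial\Omega$ one imposes $(M_i\nabla\mu_i-\varphi_iu)\cdot\nu=0$, $\partial_\nu\varphi=0$, $q=0$ and $n=1$.

Put $H=L^2(\Omega)^2$ and $V=H^1(\Omega)^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for all $L^2(\Omega)$ products and norms, and $v_\Omega$ for the mean of $v$. Let
$$G=\{z\in\mathbb R^2: z_1>0,\ z_2>0,\ z_1+z_2<1\}.$$
We assume the following.

**(H1)** $M_1,M_2>0$. The function $F_0:\mathbb R^2\to[0,\infty]$ is convex, lower semicontinuous, finite on $G$ and infinite outside $\overline G$. The function $F_1$ is $C^1$, and $\nabla F_1$ is Lipschitz on $\overline G$.

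**(H2)** $A$ is a $2\times2$ matrix and $\Sigma:\mathbb R^3\to K$ is Lipschitz, where $K\subset\mathbb R^2$ is compact and convex. There is a set $U$ with $\overline U\subset G$ such that, for each fixed $\sigma\in K$, solutions of $y'=Ay+\sigma$ that start in $U$ remain in $U$.

**(H3)** $\varphi_0$ belongs to $X:=\{v\in V: F_0(v)\in L^1(\Omega),\ v_\Omega\in U\}$.

Functions in $X$ take their values in $\overline G$.

**Theorem.** *Under (H1)–(H3) there exist*
$$
\begin{gathered}
\varphi\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega)^2),\\
\mu\in L^2(0,T;V),\qquad \eta\in L^2(Q)^2,\qquad u\in L^2(Q)^d,\\
q\in L^2(0,T;H^1_0(\Omega)),\qquad n\in 1+C([0,T];H^2(\Omega)\cap H_0^1(\Omega))
\end{gathered}
$$
*with $\varphi(0)=\varphi_0$, with $\varphi\in\overline G$ and $0\le n\le1$ a.e., and with the following property. Set $S=\Sigma(n,\varphi)+A\varphi$. For a.e. $t$, all $\zeta\in V$ and all $\xi\in H_0^1(\Omega)$,*

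$$\langle\partial_t\varphi,\zeta\rangle+\sum_i(M_i\nabla\mu_i-\varphi_iu,\nabla\zeta_i)=(S,\zeta),\tag{1}$$

$$u=-\nabla q-\sum_i\varphi_i\nabla\mu_i,\qquad (u,\nabla\xi)=-(S_1+S_2,\xi),\tag{2}$$

$$(\mu,\zeta)=(\nabla\varphi,\nabla\zeta)+(\eta+\nabla F_1(\varphi),\zeta),\tag{3}$$

$$\eta\in\partial F_0(\varphi)\quad\text{and}\quad\Delta n=\varphi_1n\qquad\text{a.e. in }\Omega.\tag{4}$$

*In particular, $\operatorname{div}u\in L^\infty(Q)$. If $F_0$ is differentiable in $G$ and has no subgradient at any point of $\partial G$, then $\varphi\in G$ and $\eta=\nabla F_0(\varphi)$ a.e. in $Q$.*

This contains the main result of [1], Theorem 2.1 there (we use the numbering of the arXiv version). Three points of the comparison need comment.

*The sources.* In [1], $K$ is a rectangle, and there is a closed regular set $\Delta_0\subset G$ whose outer normal satisfies $(Ay+\sigma)\cdot\nu(y)<0$ for $y\in\partial\Delta_0$ and $\sigma\in K$. The initial mean lies in $\operatorname{int}\Delta_0$. Then (H2) holds with $U=\operatorname{int}\Delta_0$, because a solution reaching $\partial\Delta_0$ for the first time would have $y'\cdot\nu\ge0$.

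*The potential.* Lower semicontinuity is implicit in [1], where $\partial F_0$ is taken to be maximal monotone. In any case, passing to the lower semicontinuous envelope only lowers $F_0$ on $\partial G$ and preserves (H3).

*The meaning of $\eta$.* Definition 2.1 of [1] has $\eta=\nabla F_0(\varphi)$. The text after it restates this as $\eta\in\partial F_0(\varphi)$ and identifies $\partial F_0$ with $\nabla F_0$. That identification is valid exactly when there are no subgradients on $\partial G$, and our theorem then gives the gradient form. This covers the logarithmic potential
$$z_1\log z_1+z_2\log z_2+(1-z_1-z_2)\log(1-z_1-z_2)+\log 3,$$
whose slope is $-\infty$ at the start of every segment from $\partial G$ into $G$. When there are subgradients on $\partial G$, the inclusion is the correct formulation: the Appendix shows that the gradient form can then fail.

## 2. Earlier proofs and what is new

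The only earlier proofs of this theorem that I know are the two in [1]. Both replace $F_0$ by its Moreau–Yosida approximation. This loses the bound $\varphi\in\overline G$, so the coefficients must be truncated. The first proof solves the truncated system by a further regularization, Schauder's theorem and continuation in time. The second, more direct, proof uses a Galerkin scheme. Both then need a new set of estimates to remove the approximation of $F_0$.

Later work treats related systems. Giorgini, Lam, Rocca and Schimperna [2] obtain strong solutions for one species. They derive the energy bound formally without Gronwall's lemma, and refer to [1] for the approximation. Knopf and Signori [3] treat multiphase models with regular potentials. Time discretizations that keep a scalar singular potential are used by Abels, Depner and Garcke [4] and, for a Darcy–Forchheimer system, by Grasselli, Ouyang, Poiatti and Wu [5]. The method of [4] solves each step by the Leray–Schauder principle and relies on the description of the subdifferential of the energy in [6].

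The new contribution here is the proof, in particular the functional (9) and the double use of the bound (10). It compares with the more direct proof in [1] as follows.

| | Galerkin proof in [1] | This proof |
|---|---|---|
| Approximations | Galerkin, Yosida, truncation | time step |
| Passages to the limit in the system | two | one |
| Energy estimates | two, each using Gronwall's lemma | one, a telescoping sum |
| Mean of $\mu$ | a quoted inequality for Yosida approximations | the bound that solves the step |
| Chain rule in time for the energy | needed | not needed |

The proof also does without three assumptions of [1]: that $d\le3$, that $F_0\in C^1(G)$, and the inequality $\nabla F_0(z)\cdot(z-y)\ge c_3|\nabla F_0(z)|-c_4$.

Several ingredients are borrowed. Convex splitting is due to Elliott and Stuart [7] and Eyre [8]. Wise [9] used it to make each step of a Cahn–Hilliard–Hele-Shaw scheme a convex problem. Minimizing a dual functional of the chemical potential underlies the finite element solvers of Gräser, Kornhuber and Sack [10]. Controlling $\mu_\Omega$ by comparison with constants goes back to [11, 12]. The smoothing argument in Lemma 2 follows an idea in Brezis [13, Chapter IV]. No result of these works is used as a black box.

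We use the theorems of Lax–Milgram, Rellich and Arzelà–Ascoli, the Poincaré inequalities, the weak maximum principle, and the following textbook facts.

* A proper, convex, lower semicontinuous functional on a Hilbert space attains its minimum if its sublevel sets are bounded.
* A weak solution of $-\Delta v=f\in L^2(\Omega)$ with homogeneous Dirichlet or Neumann condition satisfies $\|v\|_{H^2}\le C(\|f\|+\|v\|)$.
* The Neumann heat semigroup $P_s$ has a symmetric kernel $p_s\ge0$ with $\int_\Omega p_s(x,y)\,dy=1$.

## 3. Preparations

In Sections 3 and 4, the constants $c,C>0$ depend only on $\Omega$ and the data in (H1) and (H2).

Add $\frac\Lambda2|z|^2$ to $F_0$ and subtract it from $F_1$, with $\Lambda$ large. This only replaces $\eta$ by $\eta+\Lambda\varphi$. We may therefore assume that *$F_0-\frac12|z|^2$ is convex and nonnegative, and $F_1$ is concave on $\overline G$.* Set
$$\Phi(v)=\int_\Omega F_0(v),\qquad E_0(v)=\tfrac12\|\nabla v\|^2+\Phi(v),\qquad E(v)=E_0(v)+\int_\Omega F_1(v).$$

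### The nutrient and the source

Let $\psi\in H$ take values in $\overline G$. By Lax–Milgram, $\Delta n=\psi_1n$ has a unique solution $n=N(\psi)\in1+H_0^1(\Omega)$. The maximum principle gives $0\le n\le1$, and $n\in H^2(\Omega)$. The difference $m=N(\psi)-N(\tilde\psi)$ solves
$$-\Delta m+\psi_1m=(\tilde\psi_1-\psi_1)N(\tilde\psi).$$
Testing with $m$ and then using elliptic regularity gives $\|m\|_{H^2}\le C\|\psi-\tilde\psi\|$. Hence
$$\mathcal S(\psi):=\Sigma(N(\psi),\psi)+A\psi$$
is Lipschitz in $\psi$ for the $L^2$ norm, and $|\mathcal S(\psi)|\le C$ pointwise.

For $0<h\le1$ let $B_h=\frac1h\int_0^h\exp(sA)\,ds$. These matrices are bounded and tend to the identity as $h\to0$. Their purpose is to make the discrete mean follow the differential equation in (H2) exactly.

**Lemma 1.** *If $\psi\in X$, then the mean of $\psi+hB_h\mathcal S(\psi)$ lies in $U$.*

*Proof.* The mean $\sigma$ of $\Sigma(N(\psi),\psi)$ lies in $K$. Solve $y'=Ay+\sigma$ with $y(0)=\psi_\Omega$. Then $y'(s)=\exp(sA)\,y'(0)$ and $y'(0)=\mathcal S(\psi)_\Omega$. So the mean in question equals $y(h)\in U$. ∎

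### The Legendre transform of the energy

For $w\in H$ define
$$E_0^*(w)=\max_{v\in V}\,\{(w,v)-E_0(v)\}.$$
The functional $E_0$ is proper, strictly convex, lower semicontinuous by Fatou's lemma, and at least $\frac12\|v\|_V^2$. So the maximum is attained at a unique point $v_w$, and $E_0^*(w)\le\frac12\|w\|^2$. As a supremum of continuous affine functions, $E_0^*$ is convex and lower semicontinuous.

**Lemma 2.** *Let $w\in H$ and $\varphi=v_w$.*

*(a) For all $\zeta\in H$, $\ E_0^*(w+\zeta)\le E_0^*(w)+(\varphi,\zeta)+\frac12\|\zeta\|^2$.*

*(b) We have $\varphi\in H^2(\Omega)^2$, $\partial_\nu\varphi=0$, $\|\Delta\varphi\|\le\|w\|$, and*
$$\Phi(v)\ge\Phi(\varphi)+(w+\Delta\varphi,v-\varphi)\qquad\text{for all }v\in H.$$

*Proof.* Let $v\in V$ and $0<t<1$. By our normalization,
$$\Phi(\varphi+t(v-\varphi))\le(1-t)\Phi(\varphi)+t\Phi(v)-\tfrac{t(1-t)}2\|v-\varphi\|^2.$$
Compare the maximizer $\varphi$ with $\varphi+t(v-\varphi)$, divide by $t$ and let $t\downarrow0$. This gives

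$$\Phi(v)-\Phi(\varphi)+(\nabla\varphi,\nabla(v-\varphi))\ge(w,v-\varphi)+\tfrac12\|v-\varphi\|^2.\tag{5}$$

(a) The left side of (5) is at most $E_0(v)-E_0(\varphi)$. Therefore
$$(w+\zeta,v)-E_0(v)\le E_0^*(w)+(\zeta,v)-\tfrac12\|v-\varphi\|^2\le E_0^*(w)+(\zeta,\varphi)+\tfrac12\|\zeta\|^2.$$
Now maximize over $v$.

(b) Jensen's inequality gives $F_0(P_sv(x))\le\int_\Omega p_s(x,y)F_0(v(y))\,dy$. Integrating in $x$ yields
$$\Phi(P_sv)\le\Phi(v)\qquad(v\in H).$$
Expand $\varphi=\sum_j a_je_j$ in orthonormal Neumann eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j$. Then $\varphi-P_s\varphi=s\sum_j\theta_ja_je_j$, where $\theta_j=(1-\exp(-s\lambda_j))/s$ satisfies $0\le\theta_j\le\min(\lambda_j,1/s)$. Taking $v=P_s\varphi$ in (5) gives
$$\sum_j\theta_j^2|a_j|^2\le\sum_j\lambda_j\theta_j|a_j|^2\le\|w\|\Big(\sum_j\theta_j^2|a_j|^2\Big)^{1/2}.$$
As $s\downarrow0$ we have $\theta_j\to\lambda_j$, so $\sum_j\lambda_j^2|a_j|^2\le\|w\|^2$. Thus $\varphi$ lies in the domain of the Neumann Laplacian and $\|\Delta\varphi\|\le\|w\|$.

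Finally, let $v\in H$. Apply (5) to $P_sv\in V$ and integrate by parts:
$$\Phi(v)\ge\Phi(P_sv)\ge\Phi(\varphi)+(w+\Delta\varphi,P_sv-\varphi).$$
Let $s\downarrow0$. ∎

## 4. One time step

**Proposition 3.** *Let $0<h\le1$, $\psi\in X$ and $S=B_h\mathcal S(\psi)$. There exist $\varphi\in X\cap H^2(\Omega)^2$, $\mu\in V$, $\eta\in H$ and $q\in H_0^1(\Omega)$ such that, for all $\zeta\in V$, $\xi\in H^1_0(\Omega)$ and $v\in H$,*

$$\Big(\frac{\varphi-\psi}h,\zeta\Big)+\sum_i(M_i\nabla\mu_i-\psi_iu,\nabla\zeta_i)=(S,\zeta),\tag{6a}$$

$$u=-\nabla q-\sum_i\psi_i\nabla\mu_i,\qquad(u,\nabla\xi)=-(S_1+S_2,\xi),\tag{6b}$$

$$(\mu,\zeta)=(\nabla\varphi,\nabla\zeta)+(\eta+\nabla F_1(\psi),\zeta),\tag{6c}$$

$$\Phi(v)\ge\Phi(\varphi)+(\eta,v-\varphi).\tag{6d}$$

*Moreover, $\|\varphi\|_{H^2}+\|\eta\|\le C(1+\|\mu\|)$ and*

$$E(\varphi)+ch\big(\|\mu\|_V^2+\|q\|_{H^1}^2\big)\le E(\psi)+Ch.\tag{7}$$

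*The constants do not depend on $h$ or $\psi$.*

*Proof.* Put $g=\nabla F_1(\psi)$ and $b=\psi+hS$. The functions $\psi,S,g,b$ are bounded pointwise by $C$, and $b_\Omega\in U$ by Lemma 1.

For $(\mu,q)\in V\times H_0^1(\Omega)$, define $u$ by the first formula in (6b) and put
$$D=D(\mu,q)=\sum_iM_i\|\nabla\mu_i\|^2+\|u\|^2.$$
Since $\nabla q=-u-\sum_i\psi_i\nabla\mu_i$, Poincaré's inequality gives

$$\|\nabla\mu\|+\|q\|_{H^1}\le C\sqrt D.\tag{8}$$

We minimize over $V\times H_0^1(\Omega)$ the finite, convex, lower semicontinuous functional

$$J(\mu,q)=E_0^*(\mu-g)-(b,\mu)+\frac h2D(\mu,q)-h(S_1+S_2,q).\tag{9}$$

**Step 1: the lower bound.** Fix $r>0$ such that the closed $r$-neighborhood of $\overline U$ lies in $G$. The convex function $F_0$ is continuous in $G$, hence bounded on this neighborhood. Choose a unit vector $\omega$ with $\mu_\Omega\cdot\omega=|\mu_\Omega|$, and use the constant function $v=b_\Omega+r\omega$ in the definition of $E_0^*$:
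$$E_0^*(\mu-g)-(b,\mu)\ge r|\Omega|\,|\mu_\Omega|+(\mu,b_\Omega-b)-C.$$
Here $(\mu,b_\Omega-b)=(\mu-\mu_\Omega,b_\Omega-b)\ge-C\|\nabla\mu\|$. With (8) and $h\le1$ we obtain

$$J(\mu,q)\ge r|\Omega|\,|\mu_\Omega|+\frac h2D-C\big(1+\sqrt D\big).\tag{10}$$

For fixed $h$, (8) and (10) show that the sublevel sets of $J$ are bounded. So $J$ has a minimizer $(\mu,q)$. It satisfies $J(\mu,q)\le J(0,0)\le\frac12\|g\|^2\le C$. Using (10) a second time, we get $|\mu_\Omega|\le C(1+\sqrt D)$. Together with (8), this gives the $h$-independent bound

$$\|\mu\|_V+\|q\|_{H^1}\le C\big(1+\sqrt D\big).\tag{11}$$

**Step 2: the equations.** Define $\varphi=v_{\mu-g}$ and $\eta=\mu-g+\Delta\varphi$. Since $\Phi(\varphi)<\infty$, the function $\varphi$ takes values in $\overline G$. Lemma 2(b) and elliptic regularity give (6c), (6d) and the bound on $\|\varphi\|_{H^2}+\|\eta\|$.

By minimality and Lemma 2(a), for $t\in\mathbb R$,
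$$0\le J(\mu+t\zeta,q+t\xi)-J(\mu,q)\le t\,\ell(\zeta,\xi)+O(t^2),$$
where
$$\ell(\zeta,\xi)=(\varphi-b,\zeta)+h\sum_i(M_i\nabla\mu_i-\psi_iu,\nabla\zeta_i)-h(u,\nabla\xi)-h(S_1+S_2,\xi).$$
Since $t$ can have either sign, $\ell=0$. This is (6a) and (6b). Constant $\zeta$ give $\varphi_\Omega=b_\Omega\in U$, so $\varphi\in X$.

**Step 3: the energy.** The definition of $\varphi$ and the concavity of $F_1$ give
$$E_0(\varphi)-E_0(\psi)\le(\mu-g,\varphi-\psi),\qquad\int_\Omega\big(F_1(\varphi)-F_1(\psi)\big)\le(g,\varphi-\psi).$$
Add these, then use $\ell(\mu,q)=0$, (11) and Young's inequality:
$$E(\varphi)-E(\psi)\le(\mu,\varphi-\psi)=h\big[(S,\mu)+(S_1+S_2,q)-D\big]\le h\big(C-\tfrac12D\big).$$
By (11), this implies (7). ∎

## 5. Proof of the theorem

Constants may now also depend on $T$ and $\varphi_0$. Take $h\le1$ with $T/h\in\mathbb N$. Starting from $\varphi^0=\varphi_0$, apply Proposition 3 with $\psi=\varphi^{k-1}$ to obtain $\varphi^k,\mu^k,\eta^k,q^k,u^k$ for $k=1,\dots,T/h$.

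Let $\varphi^h,\mu^h,\eta^h,q^h,u^h$ be the step functions taking these values on $((k-1)h,kh]$, and let $\psi^h=\varphi^{k-1}$ there. Let $\hat\varphi^h$ be the piecewise affine function with $\hat\varphi^h(kh)=\varphi^k$.

**Bounds.** On $X$ we have $E(v)\ge\frac12\|v\|_V^2-C$. Summing (7) therefore gives
$$\max_k\|\varphi^k\|_V^2+\int_0^T\big(\|\mu^h\|_V^2+\|q^h\|_{H^1}^2\big)\,dt\le C.$$
By Proposition 3, $\varphi^h$ is then bounded in $L^2(0,T;H^2)$ and $\eta^h$ in $L^2(Q)$. By (6b), $u^h$ is bounded in $L^2(Q)$. By (6a), $\partial_t\hat\varphi^h$ is bounded in $L^2(0,T;V')$.

**Compactness.** Since $\|v\|^2\le\|v\|_V\|v\|_{V'}$, these bounds give
$$\|\hat\varphi^h(t)-\hat\varphi^h(s)\|\le C|t-s|^{1/4}.$$
By Rellich and Arzelà–Ascoli, $\hat\varphi^h\to\varphi$ in $C([0,T];H)$ along a sequence $h\to0$. The same estimate shows that $\varphi^h$ and $\psi^h$ converge to $\varphi$ in $L^\infty(0,T;H)$. In particular, $\varphi(0)=\varphi_0$ and $\varphi$ takes values in $\overline G$.

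Pass to a subsequence along which $\varphi^h,\psi^h\to\varphi$ a.e. in $Q$, and along which $\mu^h,\eta^h,q^h,u^h,\partial_t\hat\varphi^h$ converge weakly, in the spaces above, to $\mu,\eta,q,u,\partial_t\varphi$. By the bounds, all limits have the stated regularity. By Section 3, $n:=N(\varphi)$ has all the stated properties.

**The equations.** By Lipschitz continuity,
$$B_h\mathcal S(\psi^h)\to\mathcal S(\varphi)=\Sigma(n,\varphi)+A\varphi,\qquad\nabla F_1(\psi^h)\to\nabla F_1(\varphi)\qquad\text{in }L^2(Q).$$
Since $\psi^h$ is uniformly bounded and converges a.e.,
$$\psi^h_iu^h\rightharpoonup\varphi_iu,\qquad\psi^h_i\nabla\mu^h_i\rightharpoonup\varphi_i\nabla\mu_i\qquad\text{in }L^2(Q).$$
Integrate (6a)–(6c) in time with $\zeta\in L^2(0,T;V)$ and $\xi\in L^2(0,T;H^1_0)$, and let $h\to0$. As $V$ and $H_0^1$ are separable, we obtain (1)–(3) for a.e. $t$.

**The inclusion.** Integrate (6d) in time with $v\in L^2(Q)^2$. We have $\eta^h\rightharpoonup\eta$, and $\varphi^h\to\varphi$ strongly and a.e. Lower semicontinuity of $F_0$ and Fatou's lemma give
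$$\int_QF_0(v)\ge\int_QF_0(\varphi)+\int_Q\eta\cdot(v-\varphi).$$
A constant $v\in G$ shows that $F_0(\varphi)\in L^1(Q)$. Next take $v$ equal to a rational point $z\in G$ on an arbitrary measurable subset of $Q$, and equal to $\varphi$ elsewhere. It follows that, outside one null set,
$$F_0(z)\ge F_0(\varphi)+\eta\cdot(z-\varphi)$$
for all rational $z\in G$. This extends to $z\in G$ by continuity, and to $z\in\partial G$ by convexity along a segment from $z$ into $G$. It is trivial for $z\notin\overline G$. Hence $\eta\in\partial F_0(\varphi)$ a.e., which completes (4).

The last two assertions of the theorem follow at once from (2) and (4). ∎

## Appendix. Why the inclusion is needed in general

This example is not used in the proof. It satisfies Assumption 2.1 of [1], yet admits no solution with $\eta=\nabla F_0(\varphi)$.

Let $F_0=0$ on $\overline G$ and $F_0=\infty$ elsewhere. Choose a smooth $\varphi_0:\overline\Omega\to\overline G$ with mean $y\in G$ such that $\varphi_{0,1}=0$ and $\Delta\varphi_{0,2}<0$ on a ball $O\subset\Omega$. Take $M_i=1$, $A=-I$ and $\Sigma\equiv y$, and let $\Delta_0$ be a small disc centered at $y$. Fix $0\ne\chi\in C_c^\infty(O)$. Let $F_1(z)=\kappa z_1z_2$, with $\kappa$ so large that
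$$\int_\Omega(\kappa\Delta\varphi_{0,2}+y_1)\chi^2<0.$$

Suppose that a weak solution has $\eta=0$, so that $\mu_1=-\Delta\varphi_1+\kappa\varphi_2$. The function $m(t)=\int_\Omega\varphi_1\chi^2$ is nonnegative and $m(0)=0$. By (1),
$$m'=f+2(\varphi_1\chi u,\nabla\chi),\qquad f=-(\varphi_1,\Delta^2(\chi^2))+\kappa(\varphi_2,\Delta(\chi^2))+(y_1-\varphi_1,\chi^2).$$
The function $f$ is continuous, and $f(0)<0$ by the choice of $\kappa$. Since $\varphi_1^2\le\varphi_1$, the transport term is at most $C\|u\|\sqrt m$. Young's inequality gives $m'\le-c+C\|u\|^2m$ near $t=0$. As $\|u\|^2$ is integrable in time, this forces $m(t)<0$ for small $t>0$, a contradiction.
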